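\documentclass[a4paper,12pt]{article}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\def\Fq{\mathbb{F}_q}
\def\Fn{\mathbb{F}_{q^n}}
\def\PG{\mathrm{PG}}
\def\N{\mathrm{N}}
\def\cC{\mathcal{C}}
\def\cG{\mathcal{G}}
\def\cL{\mathcal{L}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Ker}{Ker}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\title{Non-linear MRD codes from cones:\\
a proof by induction on the distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Durante, Grimaldi and Longobardi associated an $(n,n,q;d)$-MRD code $\cC_{\sigma,T}$, $2\le d\le n-1$, with any generator $\sigma$ of $\mathrm{Gal}(\Fn|\Fq)$ and any set $1\in T\subseteq\Fq^*$. They showed that for $T\ne\Fq^*$ it is non-linear, and neither equivalent nor adjointly equivalent to a code of Otal and \"Ozbudak. We give a short proof of these results, using only linear algebra, the norm map and the Singleton-like bound. Composition with $x\mapsto x-x^{\sigma^{-1}}$ embeds the code with parameter $d$ in the code with parameter $d-1$, and the MRD property follows by induction. Non-linearity and inequivalence follow by counting the translations which fix the code. The theorem of Donati and Durante on exterior sets, on which the original proof depends, becomes a corollary.
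\end{abstract}

\section{Introduction}

Rank distance codes are sets of matrices over a finite field, the distance between two matrices being the rank of their difference. Their theory goes back to Delsarte \cite{Delsarte} and Gabidulin \cite{Gab0}, who found linear codes of the largest possible size, or \textit{MRD codes}, for all parameters. Non-linear MRD codes other than spread sets came much later. The first ones are due to Cossidente, Marino and Pavese \cite{Coss}, and were extended by Durante and Siciliano \cite{Sic} and by Donati and Durante \cite{DonDur}. A different family was found by Otal and \"Ozbudak \cite{Otal}.

In \cite{DGL}, Durante, Grimaldi and Longobardi obtained non-linear MRD codes $\cC_{\sigma,T}$ of square matrices of order $n$ for every distance $2\le d\le n-1$, and distinguished them from the codes in \cite{Otal}. Their proof of the MRD property starts from the exterior sets of \cite[Theorem 5.1]{DonDur}, lifts them to cones by means of embeddings of a subgeometry, and applies field reduction. For the inequivalence they use Sheekey's description of the Gabidulin subcodes of a Gabidulin code \cite[Theorem 3]{Shee}. Recently, Bartoli, Grimaldi and Longobardi \cite{BGL} extended the construction to the sum-rank metric. This gives a second proof of the MRD property, through the syndrome map of a linearized Reed--Solomon code, the bound on the root spaces of a skew polynomial, and a norm identity for the polynomials attaining that bound.

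In this paper, we will prove the results on $\cC_{\sigma,T}$ without any of these tools. The point is to consider all values of $d$ together. A single difference operator sends each code injectively into the previous one, and for $d=1$ the code is the whole space. The operator itself is classical: it is the basic step in building a linearized polynomial with prescribed roots \cite{Ore}, and an equation is subtracted from its conjugate in the computations of \cite[Section 2]{Sic} for $d=n-1$. Our contribution is its use as a recursion between the codes.\footnote{We quote \cite[Theorem 5.1]{DonDur} as it is reported in \cite{BGL,DGL}, and have not been able to compare our argument with its original proof.} For the inequivalence we will use the kernel, a standard invariant of non-linear codes which was studied for MRD codes by Shi, Krotov and \"Ozbudak \cite{switching}.

Section \ref{sec2} fixes the notation and recalls the two families. Section \ref{sec3} contains the recursion. The main results of \cite{DGL} are then proved in Section \ref{sec4} (the MRD property, Theorem \ref{mrd}) and in Section \ref{sec5} (non-linearity and inequivalence, Theorems \ref{kernel} and \ref{inequivalent}).

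\section{Preliminary notions}\label{sec2}

Throughout, $n\ge3$, $\sigma$ and $\tau$ are generators of $\mathrm{Gal}(\Fn|\Fq)$, $\N:\Fn\to\Fq$ is the norm, and $1\in T\subseteq\Fq^*$. We identify $\Fq^{n\times n}$ with the algebra of $\Fq$-linear maps of $\Fn$, that is, with
\[
\cL=\Biggl\{f=\sum_{i=0}^{n-1}f_iX^{\sigma^i}: f_0,\ldots,f_{n-1}\in\Fn\Biggr\}.
\]
For $1\le d\le n-1$, we write $\pi_d(f)=(f_0,\ldots,f_d)$.

If $\rk(f-g)\ge d$ for all distinct $f,g$ in a code $\cC\subseteq\cL$, then the \textit{Singleton-like bound} $|\cC|\le q^{n(n-d+1)}$ holds \cite[Theorem 5.4]{Delsarte}. In case of equality the minimum distance is therefore exactly $d$, and $\cC$ is an \textit{$(n,n,q;d)$-MRD code}. Two codes $\cC,\cC'$ are \textit{equivalent} if
\[
\cC'=\{\varphi\circ f^\rho\circ\psi+h: f\in\cC\},
\]
where $\varphi,\psi,h\in\cL$, the maps $\varphi,\psi$ are invertible, and $\rho$ is a field automorphism acting on the coefficients. They are \textit{adjointly equivalent} if $\cC'$ is equivalent to the image of $\cC$ under the transposition $f\mapsto\sum_i f_i^{\sigma^{-i}}X^{\sigma^{-i}}$.

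\medskip
\noindent\textit{2.1 The codes of Gabidulin and of Otal and \"Ozbudak}
\medskip

\noindent Let $2\le k\le n-1$. The \textit{generalized Gabidulin code} $\cG_{k,\tau}$ is the $\Fn$-span of $X,X^\tau,\ldots,X^{\tau^{k-1}}$. For $I\subseteq\Fq$, the code introduced in \cite{Otal} is
\begin{equation}\label{OO}
\cC_{n,k,\tau,I}=\Biggl\{\sum_{i=0}^{k-1}\alpha_iX^{\tau^i}:\N(\alpha_0)\in I\Biggr\}\cup
\Biggl\{\sum_{i=1}^{k}\beta_iX^{\tau^i}:\N(\beta_k)\notin(-1)^{n(k+1)}I\Biggr\},
\end{equation}
with all coefficients in $\Fn$. Only the definitions of these codes will be needed.

\medskip
\noindent\textit{2.2 The codes of Durante, Grimaldi and Longobardi}
\medskip

\noindent For $t\in\Fn$, put $t^{[0]}=1$ and $t^{[i]}=t^{1+\sigma+\cdots+\sigma^{i-1}}$, so that
\begin{equation}\label{rec}
t^{[i+1]}=t\,(t^{[i]})^\sigma .
\end{equation}
Let $2\le k\le n-1$ and $d=n-k+1$. The code $\cC_{\sigma,T}$ of \cite[Section 6]{DGL} consists of all $f\in\cL$ for which $\pi_d(f)$ has one of the forms
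\begin{equation}\label{forms}
\begin{gathered}
\bigl(\lambda\alpha^{\sigma^i}\xi^{[i]}\bigr)_{0\le i\le d},\qquad
\bigl(\lambda\alpha,0,\ldots,0,(-1)^{d+1}\lambda\alpha^\sigma\eta\bigr),\\
(0,\ldots,0,\alpha),\qquad(\alpha,0,\ldots,0),
\end{gathered}
\end{equation}
where $\lambda,\alpha\in\Fn$, $\N(\xi)\in\Fq^*\setminus T$ and $\N(\eta)\in T$.

\section{A recursion for the bases of the cones}\label{sec3}

For any $d\ge1$, let $\mathbf v_d(t)=(1,t,t^{[2]},\ldots,t^{[d]})$ and let $E_d=P_d\cup Q_d\subseteq\Fn^{d+1}$, where
\begin{align*}
P_d&=\bigl\{\lambda\mathbf v_d(t):\lambda\in\Fn^*,\ \N(t)\in\Fq^*\setminus T\bigr\},\\
Q_d&=\bigl\{(a,0,\ldots,0,b): ab=0\ \text{ or }\ \N\bigl((-1)^{d+1}b/a\bigr)\in T\bigr\}.
\end{align*}
These are precisely the vectors in \eqref{forms}, because for $\alpha\ne0$ we have $\N(\alpha^{\sigma-1})=1$ and $\alpha^{\sigma^i}\xi^{[i]}=\alpha(\alpha^{\sigma-1}\xi)^{[i]}$.

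The set $E_d$ is closed under multiplication by $\Fn$. For $d\ge2$, the sets $P_d$ and $Q_d$ are disjoint, since no vector of $P_d$ has a zero coordinate. For $d=1$, they are by definition complementary in $\Fn^2$, so that $E_1=\Fn^2$.

\begin{lem}\label{step}
For $d\ge2$, the map
\[
\Delta:(u_0,\ldots,u_d)\longmapsto\bigl(u_0-u_1^{\sigma^{-1}},\,\ldots,\,u_{d-1}-u_d^{\sigma^{-1}}\bigr)
\]
is a bijection from $E_d$ onto $E_{d-1}$. In particular, $|E_d|=q^{2n}$.
\end{lem}

\begin{proof}
By \eqref{rec},
\[
\Delta\bigl(\lambda\mathbf v_d(t)\bigr)=\bigl(\lambda-(\lambda t)^{\sigma^{-1}}\bigr)\,\mathbf v_{d-1}(t).
\]
If $\N(t)\notin T$, the additive map $\lambda\mapsto\lambda-(\lambda t)^{\sigma^{-1}}$ permutes $\Fn$, since a non-zero root would give $\N(t)=1\in T$. A vector of $P_d$ or $P_{d-1}$ determines its parameters $\lambda,t$ through its first two coordinates. Hence $\Delta$ maps $P_d$ bijectively onto $P_{d-1}$. Next,
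\[
\Delta(a,0,\ldots,0,b)=(a,0,\ldots,0,-b^{\sigma^{-1}}),
\]
with one zero fewer on the right. As $\N(b^{\sigma^{-1}})=\N(b)$, this maps $Q_d$ bijectively onto $Q_{d-1}$.
\end{proof}

\section{The MRD property of the codes $\cC_{\sigma,T}$}\label{sec4}

For $1\le d\le n-1$, put
\[
\cC_d=\{f\in\cL:\pi_d(f)\in E_d\}.
\]
Thus $\cC_1=\cL$, while for $d\ge2$ this is the code $\cC_{\sigma,T}$ with $k=n-d+1$. Every $\cC_d$ is closed under multiplication by $\Fn$.

\begin{thm}\label{mrd}
For any $2\le d\le n-1$, the code $\cC_{\sigma,T}=\cC_d$ is an $(n,n,q;d)$-MRD code.
\end{thm}

\begin{proof}
By Lemma \ref{step}, $|\cC_d|=q^{2n}q^{n(n-d-1)}=q^{n(n-d+1)}$. We show by induction on $d$ that $\rk(f-g)\ge d$ for distinct $f,g\in\cC_d$. This is obvious for $d=1$, so let $d\ge2$.

Consider $\delta=X-X^{\sigma^{-1}}$, whose null space is $\Fq$. With $f_n=f_0$, we have
\begin{equation}\label{delta}
\delta\circ f=\sum_{i=0}^{n-1}\bigl(f_i-f_{i+1}^{\sigma^{-1}}\bigr)X^{\sigma^i},
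\end{equation}
and so $\pi_{d-1}(\delta\circ f)=\Delta(\pi_d(f))$. By Lemma \ref{step}, the map $f\mapsto\delta\circ f$ sends $\cC_d$ into $\cC_{d-1}$. It is injective on $\cC_d$: by the same lemma $\delta\circ f$ determines $f_0$, and then by \eqref{delta} it determines $f_1,\ldots,f_{n-1}$ in turn.

Now let $f,g\in\cC_d$ be distinct. Dividing both by a non-zero value of $f-g$, we may assume that the image of $f-g$ contains $1$, and hence the null space of $\delta$. Since $\delta\circ f$ and $\delta\circ g$ are distinct elements of $\cC_{d-1}$,
\[
\rk(f-g)=1+\rk(\delta\circ f-\delta\circ g)\ge1+(d-1)=d.\qedhere
\]
\end{proof}

The rest of this section recovers the geometric statements of \cite{DGL}, and is not used later. For a set $\mathcal A$ spanning $\PG(m-1,q^n)$, let $\Omega_h(\mathcal A)$ be the union of the subspaces spanned by at most $h+1$ of its points. A set of at least two points is \textit{exterior} with respect to $\Omega_h(\mathcal A)$ if none of its secant lines meets $\Omega_h(\mathcal A)$. It is \textit{maximum} if it has $(q^{n(m-h-1)}-1)/(q^n-1)$ points. Let
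\[
\Sigma=\{\langle(x,x^\sigma,\ldots,x^{\sigma^{n-1}})\rangle:x\in\Fn^*\}\subset\PG(n-1,q^n),\qquad\Gamma=\pi_d(\Sigma).
\]
Let $\mathcal E\subset\PG(d,q^n)$ and $\mathcal K\subset\PG(n-1,q^n)$ be the point sets defined by $E_d$ and by the coefficient vectors of $\cC_d$. Then $\mathcal E$ is the set of \cite[Theorem 5.1]{DonDur}, and $\mathcal K$ is the cone over it with vertex $X_0=\cdots=X_d=0$.

\begin{corollary}
For $2\le d\le n-1$, the sets $\mathcal K$ and $\mathcal E$ are maximum exterior sets with respect to $\Omega_{d-2}(\Sigma)$ and $\Omega_{d-2}(\Gamma)$, respectively.
\end{corollary}

\begin{proof}
The sizes follow from those of $\cC_d$ and $E_d$. A point of $\Sigma$ corresponds to the rank one maps $\lambda\mathrm{Tr}_{q^n/q}(xX)$, so a point of $\Omega_{d-2}(\Sigma)$ is given by some $h\in\cL$ with $0<\rk h<d$. A point on a secant of $\mathcal K$ is given by a difference of two codewords, so by Theorem \ref{mrd} it is not of this kind. Likewise, if a secant of $\mathcal E$ met $\Omega_{d-2}(\Gamma)$, then $u-v=\pi_d(h)$ for some such $h$ and some $u,v\in E_d$. For any $g$ with $\pi_d(g)=v$, both $g$ and $g+h$ would lie in $\cC_d$, contradicting Theorem \ref{mrd}.
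\end{proof}

\begin{remark}
Deleting the last $k-2$ coefficients of the words of $\cC_{\sigma,T}$ leaves $E_d$, the set of vectors which defines the code of \cite{DonDur}. In this sense the latter is a punctured code of $\cC_{\sigma,T}$. For $k=2$ and $\sigma:x\mapsto x^q$ one has the codes of \cite{Sic}, which for $n=3$ include those of \cite{Coss}.
\end{remark}

\begin{remark}
We did not need the lifting of an arbitrary exterior set to a cone \cite[Theorem 5.5]{DGL}, but it also has a brief proof. Let $p$ be the projection from a subspace $\Lambda^\star$ onto a complement $\Lambda$, and assume $\Lambda^\star\cap\Omega_h(\Sigma)=\emptyset$, as the embedding hypothesis of that theorem ensures. Let $\mathcal B\subset\Lambda$ be exterior with respect to $\Omega_h(p(\Sigma))$. Suppose that $R\in\Omega_h(\Sigma)$ is on a secant of the cone with vertex $\Lambda^\star$ and base $\mathcal B$. Then $p(R)$ is defined, belongs to $\Omega_h(p(\Sigma))$, and lies in the span of two points of $\mathcal B$, which is impossible. Maximum sets lift to maximum sets, because the number of underlying vectors is multiplied by $q^{nr}$, where $r$ is the vector dimension of $\Lambda^\star$.
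\end{remark}

\section{The equivalence issue}\label{sec5}

From now on, $2\le k\le n-1$ and $d=n-k+1$. The \textit{kernel} of a code $\cC\subseteq\cL$ is the group
\[
\Ker(\cC)=\{h\in\cL:\cC+h=\cC\}.
\]
An equivalence or adjoint equivalence has the form $f\mapsto L(f)+h$, with $L$ an additive bijection of $\cL$, and $\Ker(L(\cC)+h)=L(\Ker(\cC))$. So $|\Ker(\cC)|$ is invariant under both. We show that the kernel of $\cC_{\sigma,T}$ is the vertex of the cone. A related description of the vertex, as the intersection of the maximal $\Fn$-linear subcodes, is given in \cite{BGL}.

\begin{thm}\label{kernel}
If $T\ne\Fq^*$, then $|\Ker(\cC_{\sigma,T})|=q^{n(k-2)}$. In particular, $\cC_{\sigma,T}$ is non-linear and is not a translate of an additive code.
\end{thm}

\begin{proof}
The $q^{n(k-2)}$ polynomials $h$ with $\pi_d(h)=0$ lie in the kernel. Suppose that the kernel also contains some $h$ with $u=\pi_d(h)\ne0$. Since the code is closed under multiplication by $\Fn$, so is its kernel, and hence $E_d+\Fn u=E_d$. Choose $w\in E_d\setminus\Fn u$. Then $\Fn w+\Fn u\subseteq E_d$, and equality holds because $|E_d|=q^{2n}$. But $E_d$ contains three independent vectors, namely $(1,0,\ldots,0)$, $(0,\ldots,0,1)$ and $\mathbf v_d(t)$ for any $t$ with $\N(t)\in\Fq^*\setminus T$, a contradiction. Finally, a translate of an additive code has as many elements as its kernel, whereas $|\cC_{\sigma,T}|=q^{nk}$.
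\end{proof}

\begin{thm}\label{inequivalent}
The codes $\cC_{\sigma,T}$ and $\cC_{n,k,\tau,I}$ are neither equivalent nor adjointly equivalent, unless $T=\Fq^*$ and $I\in\{\emptyset,\{0\},\Fq^*,\Fq\}$. In that case, which always occurs for $q=2$, they are equivalent to $\cG_{k,\sigma}$ and $\cG_{k,\tau}$, respectively.
\end{thm}

\begin{proof}
The coefficients of $X^\tau,\ldots,X^{\tau^{k-1}}$ are unrestricted in both parts of \eqref{OO}. Hence $|\Ker(\cC_{n,k,\tau,I})|\ge q^{n(k-1)}$, and for $T\ne\Fq^*$ the claim follows from Theorem \ref{kernel}.

Let $T=\Fq^*$. Then $\cC_{\sigma,T}$ is the linear code $f_1=\cdots=f_{d-1}=0$, which is $\cG_{k,\sigma}\circ X^{\sigma^d}$. The code \eqref{OO} is $\cG_{k,\tau}$ if $I\supseteq\Fq^*$, and it is $\cG_{k,\tau}\circ X^\tau$ if $I\subseteq\{0\}$. For any other $I$ it contains $0$, $aX$ and $bX^{\tau^k}$ for some $a,b\ne0$, but not $aX+bX^{\tau^k}$. It is then not a translate of an additive code, so it is neither equivalent nor adjointly equivalent to a linear one.
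\end{proof}

What is left is the comparison of two linear Gabidulin codes, for which \cite{DGL} refers to Lunardon, Trombetti and Zhou \cite[Theorem 4.4]{LuTr}. For completeness, we include the standard argument by idealisers. The adjoint of $\cG_{k,\sigma}$ is $\cG_{k,\sigma}\circ X^{\sigma^{1-k}}$, so here the two kinds of equivalence agree.

\begin{prop}\label{gabidulin}
The codes $\cG_{k,\sigma}$ and $\cG_{k,\tau}$ are equivalent if and only if $\tau\in\{\sigma,\sigma^{-1}\}$ or $k=n-1$.
\end{prop}

\begin{proof}
Let $S_\sigma=\{1,\sigma,\ldots,\sigma^{k-1}\}$, and define $S_\tau$ in the same way. In the listed cases $S_\tau=\gamma S_\sigma$ for some $\gamma$ in the Galois group, so $\cG_{k,\tau}=\cG_{k,\sigma}\circ X^\gamma$.

Conversely, let the codes be equivalent. As they are additive and fixed by every $\rho$, we may write $\cG_{k,\tau}=\varphi\circ\cG_{k,\sigma}\circ\psi$. For a primitive element $c$ of $\Fn$, the map $e=\varphi\circ cX\circ\varphi^{-1}$ satisfies $e\circ\cG_{k,\tau}=\cG_{k,\tau}$. If $X^\gamma$ occurs in $e$, composing $e$ with monomials gives $\gamma S_\tau=S_\tau$, whence $\gamma=1$. So $\varphi\circ cX$ is a scalar multiple of $\varphi$. Since the conjugates of $c$ are distinct, $\varphi$ is a monomial. Now any $X^\gamma$ occurring in $\varphi\circ\psi$ satisfies $\gamma S_\sigma=S_\tau$. Writing $\tau=\sigma^j$ with $0<j<n$, we obtain
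\[
1=|\tau S_\tau\setminus S_\tau|=|\sigma^jS_\sigma\setminus S_\sigma|=\min\{j,n-j,k,n-k\},
\]
and the claim follows because $k\ge2$.
\end{proof}

\begin{remark}
Theorem \ref{inequivalent} and Proposition \ref{gabidulin} give \cite[Theorems 7.1, 7.4 and 7.5]{DGL}, with one correction in the linear case. The alternative $k=n-1$ is missing from Theorem 7.5 there, although $\cG_{n-1,\tau}=\cG_{n-1,\sigma}\circ X^{\sigma\tau^{-1}}$ for all generators $\sigma$ and $\tau$.
\end{remark}

\end{document}
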